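\documentclass{elsarticle}

\usepackage{amsmath,amssymb}

\newcommand{\qc}[1]{{\sf #1}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\cond}[2]{\mathbf{if}\ #1\ \mathbf{then}\ #2}
\newcommand{\tr}{{\rm tr}}
\newcommand{\var}{{\rm var}}
\newcommand{\cf}[2]{\langle #1;#2\rangle}
\newcommand{\rto}[1]{\xrightarrow{#1}}
\newcommand{\srto}[1]{\xrightarrow{#1}_C}
\newcommand{\Rto}[1]{\stackrel{#1}{\Longrightarrow}_C}
\newcommand{\ans}[1]{\stackrel{#1}{\leadsto}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\begin{document}

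\begin{frontmatter}
\title{Congruence of probabilistic bisimulations for quantum processes:
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Duan, Ji and Ying introduced the process algebra qCCS and stated
that its probabilistic bisimilarities are preserved by parallel
composition if the compared processes have no quantum input, or if the
added process has no quantum operations. We show that this statement is
false as printed, because a parallel process can find out whether a
qubit is still in use, and we give a short proof of its exact
correction. Two bisimilar processes remain bisimilar next to every
process if and only if they also match each other in releasing qubits.
This condition is not needed when the added process has no quantum
input. One argument covers strong bisimilarity, weak bisimilarity and
equality, and it uses neither of the two original restrictions. It rests
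on two facts: bisimilar configurations agree on the qubits they do not
hold, and an input qubit can be replaced by half of an EPR pair.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A process algebra describes a protocol as the parallel composition of
its parties, and bisimilarity is used to replace one party by a simpler
specification. For quantum protocols, such algebras go back to Jorrand
and Lalire \cite{JL04} and to Gay and Nagarajan \cite{GN05}. The
replacement is justified only if bisimilarity is preserved by parallel
composition, and here entanglement gets in the way. A measurement by one
party changes the conditional statistics of another, and a qubit that
was sent away may come back transformed. Lalire's branching
bisimilarity \cite{La06}, for instance, is not preserved.

Feng, Duan, Ji and Ying \cite{FDJY07} defined the algebra qCCS together
with strong bisimilarity $\sim$, weak bisimilarity $\approx$ and
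equality $\simeq$. Let $\bowtie$ be any of these three relations. Their
main theorem (Theorems 4.3(3), 5.6, 5.7 and 5.11(3) of the arXiv
version) asserts that $P\bowtie Q$ implies $P\|R\bowtie Q\|R$ whenever
\begin{itemize}
\item[(A)] $P$ and $Q$ are free of quantum input, or
\item[(B)] $R$ is free of unitary transformation and measurement.
\end{itemize}
They asked whether this proviso can be removed, and the question is
recorded as open in \cite{FDY12}. Later work obtained congruences for
other relations or other calculi \cite{YFDJ09,FDY12,DF12,CGLT24,CGLT26}.
In particular, the bisimulations of \cite{FDY12,DF12} require by
definition that related configurations hold the same qubits and agree on
all other qubits, and they quantify over operations of the environment.
Their congruence theorems therefore do not apply to the relations of
\cite{FDJY07}.

The purpose of this paper is to give a simpler proof of the theorem. It
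cannot be proved verbatim, since it is false: Example~\ref{ex:counter}
satisfies both (A) and (B) and violates the conclusion for all three
relations. The reason is that $R$ may input a qubit of the context only
after its partner has stopped referring to it, and bisimilarity does not
see when this happens. We therefore add \emph{probes}, which are loops
announcing that a qubit is not in use, and write $\bowtie^+$ for the
version of $\bowtie$ in which probes must be matched too. With the
semantics and the relations $\bowtie$ of \cite{FDJY07} unchanged, we
prove the following.
\begin{enumerate}
\item If $P\bowtie^+Q$, then $P\|R\bowtie Q\|R$ for every $R$. Neither
(A) nor (B) is needed.
\item If $P\bowtie Q$, then $P\|R\bowtie Q\|R$ for every $R$ free of
quantum input.
\item If $P\|R\bowtie Q\|R$ for every $R$ satisfying (B), then
$P\bowtie^+Q$.
\end{enumerate}
By (3), the correction loses nothing: statement (1) applies to every
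pair $P,Q$ for which either half of the printed theorem is true.
Together, (1) and (3) also answer the question of \cite{FDJY07}.

The main simplification is to leave states unnormalized and to let the
environment apply arbitrary completely positive maps, which we call
filters. A unitary transformation, one outcome of a measurement and the
arrival of a new qubit are all filters, so they need only one case.
Post-selected teleportation is a filter as well, and this disposes of
quantum input. We show that bisimilar processes lie in a bisimulation
closed under filters. The rest is the usual CCS argument with three
cases. In comparison, \cite{FDJY07} treats (A) and (B) by separate
relations with four cases each, uses a third relation to enlarge
contexts, and relies on calculations with adversaries.

Several ingredients are borrowed. Closure under operations of the
environment is the central idea of \cite{FDY12,DF12}, where it is
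assumed for trace-preserving maps; here it is derived. Ceragioli,
Gadducci, Lomurno and Tedeschi \cite{CGLT24} work in the opposite
direction in another calculus, obtaining agreement of environments and
closure under trace non-increasing maps from closure under parallel
contexts. Probes are barbs in the sense of \cite{MS92}, and they relax
the requirement of \cite{FDY12} that the same qubits be held.
Unnormalized states and branches weighted by completely positive maps
appear in \cite{Se04,FDY14}. Our treatment of combined transitions
follows \cite{DGHM09,DF12}. The use of EPR pairs is the standard one
behind teleportation \cite{BB93} and the Choi--Jamio{\l}kowski
correspondence \cite{Ch75,Ja72}.

\subsection{Overview of this paper}

Section 2 introduces filters and Section 3 recalls qCCS. Section 4
defines the bisimulations, gives the counterexample and shows that
bisimilarity is the largest bisimulation and an equivalence. Section 5
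is the main part. Statements (1) and (2) are proved in Subsection 5.1
and statement (3) in Subsection 5.2, while Subsection 5.3 deals with the
other combinators. Section 6 lists what remains open. No result of
\cite{FDJY07} is used in the proofs.

\section{Preliminaries}

We use the standard formalism of density operators \cite{NC00}. Qubits
are named by quantum variables, so the order of tensor factors does not
matter. A \emph{context} is a density operator $\rho$ on a finite set
$\var(\rho)$ of qubits. Its reduced state on $E\subseteq\var(\rho)$ is
written $\rho_E$.

\begin{defn}\rm
Let $E$ and $F$ be finite, possibly empty, sets of quantum variables. A
\emph{filter} from $E$ to $F$ is a completely positive map $\cF$ from
the operators on the qubits $E$ to the operators on the qubits $F$, with
no condition on the trace. Its \emph{variables} are those in $E\cup F$.
It \emph{applies} to $\rho$ if $E\subseteq\var(\rho)$ and $F$ is
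disjoint from $\var(\rho)-E$. It then acts as the identity on the qubits
in $\var(\rho)-E$.
\end{defn}

Filters with disjoint variables commute. The number $\tr\,\cF(\rho)$
depends only on $\cF$ and $\rho_E$. A trace-preserving filter does not
change the reduced state of the other qubits.

Let $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and
$\Phi=|\Phi\rangle\langle\Phi|$. For distinct qubits $r,r',s$ and
$i=0,1$ we have
$\langle\Phi|_{r's}\big(|i\rangle_{r'}|\Phi\rangle_{rs}\big)
=\frac12|i\rangle_r$.
Hence, for any operator $X$ on a set of qubits containing $r'$ but not
$r$ or $s$,
\begin{equation}\label{eq:tele}
4\,\langle\Phi|_{r's}\,(X\otimes\Phi_{rs})\,|\Phi\rangle_{r's}=X[r/r'],
\end{equation}
where the right-hand side is $X$ with $r'$ renamed to $r$.

\section{Basic definitions of qCCS}

This section restates the calculus of \cite{FDJY07} in the notation we
need.

\subsection{Syntax}

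Processes and prefixes are given by
\begin{align*}
P&::=\nil\mid a.P\mid P+P\mid P\|P\mid P[f]\mid P\backslash L\mid
\cond{b}{P},\\
a&::=c?x\mid c!e\mid \qc c?q\mid \qc c!q\mid U[\bar q]\mid M[\bar q;x].
\end{align*}
Here $c$ is a classical channel, $\qc c$ a quantum channel, $e$ a real
expression, $b$ a boolean expression, $f$ a relabeling and $L$ a set of
channels. The unitary $U$ and the observable $M$ act on the distinct
qubits $\bar q$. The prefixes $c?x$ and $M[\bar q;x]$ bind $x$, and
$\qc c?q$ binds $q$. Bound variables may be renamed, and there are
infinitely many quantum variables and quantum channels.

The set of free quantum variables of $P$ is $qv(P)$. The term
$\qc c!q.P$ is a process only if $q\notin qv(P)$, and $P\|R$ only if
$qv(P)\cap qv(R)=\emptyset$. We write $|P|$ for the number of prefixes
in $P$. A filter \emph{avoids} $P$ if none of its variables is in
$qv(P)$.

\subsection{Operational semantics}

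A \emph{configuration} $\cf P\rho$ consists of a process $P$ without
free classical variables and a context with $qv(P)\subseteq\var(\rho)$.
The letters $\mu,\nu$ denote finite formal sums of configurations with
nonnegative weights. For a positive operator $\rho$ of any trace, we put
\[
\cf P\rho=\tr(\rho)\cdot\cf P{\rho/\tr(\rho)},
\]
which is read as $0$ if $\rho=0$. The operations
$\cf P\rho\mapsto\cf P{\cF(\rho)}$ and $\cf P\rho\mapsto\cf{P\|R}\rho$
extend linearly to sums, giving $\cF(\mu)$ and $\mu\|R$.

The transitions of prefixes are as follows. Here $v$ is a real number,
$\omega$ is a one-qubit state, and $M=\sum_i\lambda_i\Pi_i$ is the
spectral decomposition.
\[
\begin{array}{ll}
\cf{c?x.P}\rho\rto{c?v}\cf{P[v/x]}\rho, & \\
\cf{c!e.P}\rho\rto{c!v}\cf P\rho & \mbox{if $e$ has value $v$},\\
\cf{\qc c?q.P}\rho\rto{\qc c?r:\omega}\cf{P[r/q]}{\rho\otimes\omega_r}
 & \mbox{if }r\notin\var(\rho),\\
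\cf{\qc c?q.P}\rho\rto{\qc c?r}\cf{P[r/q]}\rho
 & \mbox{if }r\in\var(\rho)-qv(\qc c?q.P),\\
\cf{\qc c!q.P}\rho\rto{\qc c!q}\cf P\rho, & \\
\cf{U[\bar q].P}\rho\rto{\tau}\cf P{U\rho U^\dag}, & \\
\cf{M[\bar q;x].P}\rho\rto{\tau}
 \sum_i\cf{P[\lambda_i/x]}{\Pi_i\rho\Pi_i}. &
\end{array}
\]
Thus there are two kinds of quantum input: $\qc c?r{:}\omega$ brings in
a new qubit, and $\qc c?r$ takes one from the context. Parallel
composition has the following rules and their mirror images.
\begin{description}
\item[Int.] If $\cf P\rho\rto\alpha\mu$, then
$\cf{P\|R}\rho\rto\alpha\mu\|R$, provided that $r\notin qv(R)$ when
$\alpha=\qc c?r$.
\item[Com.] If $\cf P\rho\rto\beta\cf{P'}\rho$ and
$\cf R\rho\rto\gamma\cf{R'}\rho$, where $\{\beta,\gamma\}$ is
$\{c?v,c!v\}$ or $\{\qc c?r,\qc c!r\}$, then
$\cf{P\|R}\rho\rto\tau\cf{P'\|R'}\rho$.
\end{description}
The other rules are those of CCS. A sum has the transitions of its
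summands, and $\cond bP$ has those of $P$ if $b$ is true. The process
$P[f]$ has the transitions of $P$ with channels renamed, and
$P\backslash L$ has those not on a channel in $L$; both operators remain
in the targets.

The labels above are called \emph{actions}. A configuration is
\emph{stuck} if it can perform no action.

\begin{lem}\label{lem:shape}
Suppose $\cf P\rho\rto\alpha\mu$ for an action $\alpha$.
\begin{enumerate}
\item We have $\mu=\sum_i\cf{P_i}{\cE_i(\rho)}$ for some filters
$\cE_i$. If $\alpha=\tau$, they map $qv(P)$ to itself and their sum
preserves the trace. Otherwise there is only one, which attaches
$\omega_r$ if $\alpha=\qc c?r{:}\omega$ and is the identity in all other
cases.
\item The same $P_i$ and $\cE_i$ give an $\alpha$-transition of any
configuration $\cf P{\rho'}$, provided that $r\in\var(\rho')$ if
$\alpha=\qc c?r$, and $r\notin\var(\rho')$ if
$\alpha=\qc c?r{:}\omega$.
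\item We have $|P_i|<|P|$. Also $qv(P_i)\subseteq qv(P)$, except that a
quantum input may add its variable. The variable of a quantum output
lies in $qv(P)-qv(P_i)$.
\item If $\alpha$ is a quantum input on $\qc c$, then $\cf P\rho$ can
perform $\qc c?r{:}\omega$ for all $r\notin\var(\rho)$ and all $\omega$.
\end{enumerate}
In particular, whether $\cf P\rho$ is stuck depends only on $P$.
\end{lem}
{\it Proof.} All four claims can be read off the rules for prefixes, and
every other rule preserves them. For (2) and the rule \textbf{Com}, note
that a transmitted qubit is free in the sender and so belongs to every
context. For (4), note that \textbf{Int} puts no condition on
$\qc c?r{:}\omega$. The last sentence follows from (2) and (4).
\hfill$\square$

\subsection{Combined transitions}

We write $\mu\srto\alpha\nu$ if $\mu=\sum_iw_i\cC_i$ and
$\nu=\sum_iw_i\nu_i$ with $\cC_i\rto\alpha\nu_i$ for all $i$. The
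configurations $\cC_i$ need not be distinct. We write
$\mu\Rightarrow\nu$ if $\nu$ is reached from $\mu$ in finitely many
steps, possibly none, each of which replaces a sum $\mu_1+\mu_2$ by
$\nu_1+\mu_2$ with $\mu_1\srto\tau\nu_1$. Finally, $\Rto\alpha$ is the
composite $\Rightarrow\srto\alpha\Rightarrow$. All these relations are
closed under sums and nonnegative multiples.

In \cite{FDJY07} combined transitions are described by adversaries. We
understand an adversary as being allowed to stop, as in \cite{SL95} and
as the convexity statement \cite[Lemma 3.2]{FDJY07} requires. Since all
executions are finite, the definition above is the same notion, with the
adversary run level by level.

\section{Probabilistic bisimulations between quantum processes}

A relation $\cR$ on configurations is lifted to sums by putting
$\mu\,\cR\,\nu$ if $\mu=\sum_iw_i\cC_i$ and $\nu=\sum_iw_i\cD_i$ with
$\cC_i\,\cR\,\cD_i$ for all $i$. For an equivalence relation, this says
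that $\mu$ and $\nu$ give the same weight to each class.

To treat the strong and weak cases together, we use the notation
$\ans\alpha$ for an \emph{answer} to $\alpha$. In the strong case it
means $\srto\alpha$. In the weak case it means $\Rightarrow$ if
$\alpha=\tau$, and $\Rto\alpha$ otherwise.

\begin{defn}\label{def:bis}\rm
A symmetric relation $\cR$ on configurations is a (strong or weak)
\emph{bisimulation} if, whenever $\cC\,\cR\,\cD$,
\begin{enumerate}
\item every transition $\cC\rto\alpha\mu$ has an answer
$\cD\ans\alpha\nu$ with $\mu\,\cR\,\nu$;
\item if $\cC$ and $\cD$ are both stuck, their contexts are equal.
\end{enumerate}
The unions of all strong and of all weak bisimulations are $\sim$ and
$\approx$. We put $\cC\simeq\cD$ if $\cC\approx\cD$ and every
$\tau$-transition of either has an answer $\Rto\tau$ from the other,
with targets related by $\approx$. Two processes $P,Q$ are in one of
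these relations if $\cf P\rho$ and $\cf Q\rho$ are, for all contexts
$\rho$ containing $qv(P)\cup qv(Q)$ and all values of the free classical
variables.
\end{defn}

In \cite{FDJY07} bisimulations are required to be equivalence relations.
Theorem~\ref{thm:largest} below shows that this makes no difference to
$\sim$, $\approx$ and $\simeq$. First we show that the congruence
theorem needs a correction.

\begin{exmp}\label{ex:counter}\rm
Let $I$ be the one-qubit identity, and put
\[
P=I[q].d!0.I[r].\nil,\qquad Q=I[r].d!0.I[q].\nil,\qquad
R=\qc c?s.\nil.
\]
Both (A) and (B) hold, and $qv(P)=qv(Q)$. In any context, $P$ and $Q$
perform $\tau$, $d!0$, $\tau$ and stop, leaving the context unchanged.
So $P\sim Q$, and hence $P\simeq Q$ and $P\approx Q$. Now
\[
\cf{P\|R}\rho\rto\tau\cf{d!0.I[r].\nil\,\|\,R}\rho
\rto{\qc c?q}\cf{d!0.I[r].\nil\,\|\,\nil}\rho.
\]
In $Q\|R$, however, $q$ is free in the left component until $d!0$ has
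been performed. The rule \textbf{Int} therefore forbids $\qc c?q$ after
any sequence of $\tau$ actions. Thus $P\|R\not\approx Q\|R$, and the two
finer relations fail as well. \hfill$\square$
\end{exmp}

The step overlooked in \cite{FDJY07} is this side condition of
\textbf{Int}, when an input of $R$ is copied from $P\|R$ to $Q\|R$. The
next definition makes the side condition observable.

\begin{defn}\rm
A \emph{probe} is a loop $\cf P\rho\rto{\sharp r}\cf P\rho$, present for
each quantum variable $r\notin qv(P)$. Probes are not actions: they are
not premises of any rule and do not affect being stuck. The relations
$\sim^+$, $\approx^+$ and $\simeq^+$ are obtained from
Definition~\ref{def:bis} by letting $\alpha$ range over probes as well
as actions.
\end{defn}

Clearly $\bowtie^+$ is contained in $\bowtie$. A bisimulation which only
relates configurations with the same free quantum variables, as in
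\cite{FDY12}, matches probes automatically. In the weak case probes ask
for less than that; for example, $\nil\approx^+I[q].\nil$.

We now have four kinds of bisimulation: strong or weak, with or without
probes. From here on one kind is fixed, and $\asymp$ denotes its
bisimilarity. It is contained in $\approx$. It is also invariant under
permutations of the quantum variables, because the rules are.

\begin{thm}\label{thm:largest}
The relation $\asymp$ is the largest bisimulation, and it is an
equivalence relation.
\end{thm}
{\it Proof.} The identity is a bisimulation, and so is any union of
bisimulations. It remains to show that ${\asymp}\circ{\asymp}$ is one.

Any two decompositions of a sum into weighted configurations have a
common refinement. Hence $\mu\asymp\nu\asymp\xi$ implies
$\mu\mathrel{({\asymp}\circ{\asymp})}\xi$. For the same reason, if
$\mu\asymp\nu$, then a combined transition of $\mu$, or of a part of
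$\mu$, can be answered term by term from $\nu$. By iteration,
$\cC\asymp\cD$ and $\cC\ans\alpha\mu$ imply $\cD\ans\alpha\nu$ for some
$\nu$ with $\mu\asymp\nu$. These two facts give clause (1).

For clause (2), let $\cC\asymp\cD\asymp\cC'$ with $\cC$ and $\cC'$
stuck. They can answer an action of $\cD$ only by standing still, so all
its targets are again related to both. Following actions as long as
possible, we reach a stuck $\cD'$ with $\cC\asymp\cD'\asymp\cC'$. These
three configurations have the same context. \hfill$\square$

\section{Congruence of probabilistic bisimilarity}

\subsection{Parallel composition}

We need three lemmas. The first says that a process does not notice a
filter on qubits it does not hold.

\begin{lem}\label{lem:commute}
Let $\cF$ be a filter which applies to $\rho$ and avoids $P$, and
suppose that $\alpha$ does not input a variable of $\cF$.
\begin{enumerate}
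\item If $\cf P{\cF(\rho)}$ is a configuration, the targets of its
$\alpha$-transitions are exactly the sums $\cF(\mu)$ with
$\cf P\rho\rto\alpha\mu$.
\item If $\cf P\rho\ans\alpha\mu$, then
$\cf P{\cF(\rho)}\ans\alpha\cF(\mu)$ by the corresponding steps, and
$\cF$ avoids the processes in $\mu$.
\end{enumerate}
\end{lem}
{\it Proof.} Probes do not depend on the context. For an action, the
qubit it inputs, if any, lies in both contexts or in neither. By
Lemma~\ref{lem:shape}(2), the same $P_i$ and $\cE_i$ describe the
transitions in both contexts. The $\cE_i$ commute with $\cF$, since
their variables are disjoint from those of $\cF$. So
\[
\textstyle\sum_i\cf{P_i}{\cE_i\cF(\rho)}
=\cF\big(\sum_i\cf{P_i}{\cE_i(\rho)}\big).
\]
By Lemma~\ref{lem:shape}(3), $\cF$ avoids each $P_i$. Hence such steps
can be added and iterated. \hfill$\square$

\begin{lem}\label{lem:marginal}
If $\cf P\rho\approx\cf Q\sigma$, then $\var(\rho)=\var(\sigma)$, and
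$\rho_E=\sigma_E$ for every $E\subseteq\var(\rho)$ disjoint from
$qv(P)\cup qv(Q)$.
\end{lem}
{\it Proof.} We use induction on $|P|+|Q|$. If both configurations are
stuck, then $\rho=\sigma$. Otherwise, by symmetry,
$\cf P\rho\rto\alpha\mu$ for some action $\alpha$. If $\alpha$ is a
quantum input, we may assume by Lemma~\ref{lem:shape}(4) that its
variable lies in neither context. Take an answer $\nu$, and write
$\mu=\sum_iw_i\cf{P_i}{\rho_i}$ and $\nu=\sum_iw_i\cf{Q_i}{\sigma_i}$
with bisimilar terms. Since $|P_i|<|P|$ and $|Q_i|\le|Q|$, the induction
hypothesis applies to each pair.

The two sides have gained the same new qubit, or none, so
$\var(\rho)=\var(\sigma)$. No process on the way holds a qubit of $E$.
By Lemma~\ref{lem:shape}(1), each step therefore preserves the average
state of $E$, and
\[
\textstyle\rho_E=\sum_iw_i(\rho_i)_E=\sum_iw_i(\sigma_i)_E=\sigma_E .
\]
\hfill$\square$

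\vspace{1em}
Call a relation $\cB$ \emph{closed under filters} if
$\cf P\rho\,\cB\,\cf Q\sigma$ implies
$\cf P{\cF(\rho)}\,\cB\,\cf Q{\cF(\sigma)}$, in the lifted sense, for
every applicable filter $\cF$ which avoids $P$ and $Q$.

\begin{lem}\label{lem:filter}
There is a bisimulation $\cB$, closed under filters, which contains
$(\cf P\rho,\cf Q\rho)$ whenever $P\asymp Q$ as processes.
\end{lem}
{\it Proof.} Write $\rho\otimes\Phi^n$ for $\rho$ together with $n$ EPR
pairs on new variables, called the \emph{reserve}. Let $\cB$ consist of
the pairs of configurations $(\cf P{\cF(\rho)},\cf Q{\cF(\sigma)})$ such
that $\cf P\rho$ and $\cf Q\sigma$ are configurations, $\cF$ avoids $P$
and $Q$, and
\begin{equation}\label{eq:B}
\cf P{\rho\otimes\Phi^n}\asymp\cf Q{\sigma\otimes\Phi^n}
\quad\mbox{for some }n\ge\max(|P|,|Q|).
\end{equation}
This relation is symmetric. Taking $\cF$ to be the identity shows that
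it contains the required pairs.

By Lemma~\ref{lem:marginal}, condition (\ref{eq:B}) gives
$\tr\,\cF(\rho)=\tr\,\cF(\sigma)$ for \emph{every} applicable filter
avoiding $P$ and $Q$. If this number is not zero, we can divide $\cF$ by
it. So for every such filter, (\ref{eq:B}) implies
\begin{equation}\label{eq:lift}
\cf P{\cF(\rho)}\ \cB\ \cf Q{\cF(\sigma)}\quad\mbox{in the lifted sense}.
\end{equation}
A composite of filters avoiding $P$ and $Q$ is again such a filter, so
$\cB$ is closed under filters. If a pair in $\cB$ is stuck, so is the
pair in (\ref{eq:B}), and then $\rho=\sigma$. This is clause (2).

For clause (1), let $\cf P{\cF(\rho)}\rto\alpha\mu'$, where $\cF$ goes
from $E$ to $F$. We first arrange that $\alpha$ inputs no variable of
$\cF$ or of the reserve. Rename $E$ and the reserve to fresh variables,
adjusting $\cF$ accordingly. This leaves the pair in $\cB$ unchanged.
The only remaining obstacle is $\alpha=\qc c?r$ with $r\in F$. In that
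case $r\notin\var(\rho)$ and $n\ge1$, so we may name the first pair of
the reserve $r,s$. Call the output qubit $r$ of $\cF$ temporarily $r'$,
and define a filter from $E\cup\{s\}$ to $F-\{r\}$ by
\[
\cF'(X)=4\,\langle\Phi|_{r's}\,\cF(X)\,|\Phi\rangle_{r's}.
\]
By (\ref{eq:tele}), $\cF'(\rho\otimes\Phi_{rs})=\cF(\rho)$, and likewise
for $\sigma$. Replace $\rho,\sigma,\cF,n$ by $\rho\otimes\Phi_{rs}$,
$\sigma\otimes\Phi_{rs}$, $\cF'$, $n-1$. The pair in $\cB$ and the
bisimilar pair in (\ref{eq:B}) are the same as before, but one EPR pair
has been spent.

Now Lemma~\ref{lem:commute} gives $\mu'=\cF(\mu)$ with
$\cf P\rho\rto\alpha\mu$. Neither this transition nor an answer to it
touches the reserve, which is carried along as a tensor factor. So the
bisimilarity in (\ref{eq:B}) provides $\cf Q\sigma\ans\alpha\nu$ with
\[
\textstyle\mu=\sum_iw_i\cf{P_i}{\rho_i},\quad
\nu=\sum_iw_i\cf{Q_i}{\sigma_i},\quad
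\cf{P_i}{\rho_i\otimes\Phi^n}\asymp\cf{Q_i}{\sigma_i\otimes\Phi^n}.
\]
Moreover $n\ge\max(|P_i|,|Q_i|)$: sizes never grow, and if an EPR pair
was spent, both processes have performed an input and become smaller. By
Lemma~\ref{lem:commute}, $\cf Q{\cF(\sigma)}\ans\alpha\cF(\nu)$ and
$\cF$ avoids all $P_i$ and $Q_i$. Applying (\ref{eq:lift}) to each $i$
and adding, we obtain $\cF(\mu)\,\cB\,\cF(\nu)$. \hfill$\square$

\vspace{1em}
If one is only interested in case (A), the reserve and the teleportation
step can be deleted from this proof. We come to the main theorem.

\begin{thm}\label{thm:main}
Let $\bowtie$ be one of $\sim$, $\approx$, $\simeq$, and let $P\|R$ and
$Q\|R$ be processes.
\begin{enumerate}
\item If $P\bowtie^+Q$, then $P\|R\bowtie^+Q\|R$, and hence
$P\|R\bowtie Q\|R$.
\item If $P\bowtie Q$ and $R$ is free of quantum input, then
$P\|R\bowtie Q\|R$.
\end{enumerate}
\end{thm}
{\it Proof.} Fix values for the free classical variables. We use
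bisimulations with probes for (1) and without probes for (2). Take $\cB$
from Lemma~\ref{lem:filter}, and let $\cS$ consist of all pairs of
configurations
\[
(\cf{P\|R}\rho,\ \cf{Q\|R}\sigma)\quad\mbox{with}\quad
\cf P\rho\,\cB\,\cf Q\sigma,
\]
where for (2) we only admit $R$ free of quantum input. For $\sim$ and
$\approx$ it suffices to show that $\cS$ is a bisimulation. Note that
$\var(\rho)=\var(\sigma)$ by Lemma~\ref{lem:marginal}. A transition of
$\cf{P\|R}\rho$ with label $\alpha$ is of one of three types.

(i) \emph{$P$ moves alone}, say $\cf P\rho\rto\alpha\mu$. This includes
the probes of $P\|R$. Take an answer $\cf Q\sigma\ans\alpha\nu$ with
$\mu\,\cB\,\nu$. The only condition for running it next to $R$ is
$r\notin qv(R)$ when $\alpha$ is $\qc c?r$ or $\sharp r$, and this holds
already. So $\cf{Q\|R}\sigma\ans\alpha\nu\|R$, and
$\mu\|R\ \cS\ \nu\|R$.

(ii) \emph{$R$ moves alone and $\alpha$ is not of the form $\qc c?r$.}
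By Lemma~\ref{lem:shape}, the target is
$\sum_i\cf{P\|R_i}{\cE_i(\rho)}$, and $\cf{Q\|R}\sigma$ has an
$\alpha$-transition to $\sum_i\cf{Q\|R_i}{\cE_i(\sigma)}$. Each $\cE_i$
acts on $qv(R)$ or attaches a new qubit, so it avoids $P$ and $Q$. Since
$\cB$ is closed under filters, the targets are related by $\cS$.

(iii) \emph{$P$ and $R$ move together}, by
$\cf P\rho\rto\beta\cf{P'}\rho$ and $\cf R\rho\rto\gamma\cf{R'}\rho$.
This covers \textbf{Com}. It also covers an input
$\alpha=\gamma=\qc c?r$ of $R$, since the side condition of \textbf{Int}
says exactly that $P$ has the probe $\beta=\sharp r$. Such an input does
not occur in (2). Take an answer
\[
\cf Q\sigma\Rightarrow\nu_1\srto\beta\nu_2\Rightarrow\nu
\quad\mbox{with}\quad\cf{P'}\rho\,\cB\,\nu,
\]
where the outer steps are empty in the strong case. All contexts in
$\nu_1$ have the variables of $\rho$, so in each of them $R$ can perform
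$\gamma$ and become $R'$. Therefore
\[
\cf{Q\|R}\sigma\Rightarrow\nu_1\|R\srto\alpha\nu_2\|R'
\Rightarrow\nu\|R',
\]
and $\cf{P'\|R'}\rho\ \cS\ \nu\|R'$.

Finally, if $P\|R$ and $Q\|R$ are stuck, then so are $P$ and $Q$ by
Lemma~\ref{lem:shape}(4), and $\rho=\sigma$. Thus $\cS$ is a
bisimulation.

For $\simeq$ we must also answer an initial $\tau$-transition by
$\Rto\tau$. The answers in (ii) and (iii) have this form. In (i), the
answer supplied by Lemma~\ref{lem:filter} copies the steps by which
$\cf Q{\rho\otimes\Phi^n}$ answers $\cf P{\rho\otimes\Phi^n}$. By
hypothesis these can be chosen in the form $\Rto\tau$. \hfill$\square$

\subsection{Necessity of probes}

This subsection is not needed for Theorem~\ref{thm:main}. It shows that
the hypothesis of part (1) cannot be weakened, even under (A) or (B).

\begin{thm}\label{thm:converse}
Let $\bowtie$ be one of $\sim$, $\approx$, $\simeq$. For any $P$ and
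$Q$, the following are equivalent, where $R$ ranges over the processes
for which $P\|R$ and $Q\|R$ are defined:
\begin{enumerate}
\item $P\bowtie^+Q$;
\item $P\|R\bowtie Q\|R$ for all $R$;
\item $P\|R\bowtie Q\|R$ for all $R$ free of unitary transformation and
measurement.
\end{enumerate}
\end{thm}
{\it Proof.} By Theorem~\ref{thm:main}, we need only show that (3)
implies (1). Let $\bowtie$ first be $\sim$ or $\approx$. A process and
its derivatives use only finitely many channels, so we can choose a
quantum channel $\qc c$ never used by $P$ or $Q$. Put $T_0=\nil$ and
$T_{k+1}=\qc c?q.T_k$. Let $\cU$ consist of the pairs
$(\cf{P'}\rho,\cf{Q'}\sigma)$ such that $P'$ and $Q'$ never use $\qc c$
and
\[
\cf{P'\|T_k}\rho\bowtie\cf{Q'\|T_k}\sigma
\quad\mbox{for some }k\ge|P'|+|Q'|.
\]
By (3), $\cU$ relates $P$ and $Q$ in every context. We show that it is a
bisimulation with probes.

An action of $P'$ is also an action of $P'\|T_k$, since
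$qv(T_k)=\emptyset$. Its answer cannot move $T_k$, whose actions are
visible and on $\qc c$. So it is an answer by $Q'$, with targets related
by $\cU$.

Consider a probe $\sharp r$ of $P'$. If $r\notin qv(Q')$, the same probe
answers it. Otherwise $k\ge1$, and $r\in\var(\sigma)=\var(\rho)$ by
Lemma~\ref{lem:marginal}. Hence
$\cf{P'\|T_k}\rho\rto{\qc c?r}\cf{P'\|T_{k-1}}\rho$. On each branch of
an answer, $T_k$ performs this input at a moment when $r$ is not free in
the left component. So the answer ends in $\nu\|T_{k-1}$, where
$\cf{Q'}\sigma\ans{\sharp r}\nu$. Since $r\in qv(Q')$, each branch
contains a $\tau$ action, and all processes in $\nu$ are smaller than
$Q'$. Thus $k-1$ is large enough, and $\cf{P'}\rho\,\cU\,\nu$.

If $P'$ and $Q'$ are stuck, let $T_k$ input $k$ new qubits in state
$|0\rangle$. Each of these inputs has only one answer. We reach two
stuck bisimilar configurations, whose contexts are $\rho$ and $\sigma$
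with the same qubits attached. So $\rho=\sigma$.

For $\simeq$, use the relation $\cU$ built from $\approx$. An initial
$\tau$-transition of $P\|T_k$ has an answer of the form $\Rto\tau$, and
as above this answer is made by $Q$ alone. The same holds with $P$ and
$Q$ exchanged. \hfill$\square$

\subsection{The remaining combinators}

For completeness we prove the other congruence properties stated in
\cite{FDJY07}. Here too a correction is needed. The processes $\nil$ and
$\cond{\mathit{false}}{I[r].\nil}$ are strongly bisimilar, but after
prefixing with $\qc c?q$ only the first can perform $\qc c?r$.

\begin{thm}
Let $\bowtie$ be any of $\sim,\approx,\simeq,\sim^+,\approx^+,\simeq^+$.
Suppose that $P\bowtie Q$ and $qv(P)=qv(Q)$. Then
\[
a.P\bowtie a.Q,\qquad P[f]\bowtie Q[f],\qquad
\cond bP\bowtie\cond bQ,
\]
whenever these are processes. Also $P+R\bowtie Q+R$, unless $\bowtie$ is
$\approx$ or $\approx^+$. For the relations without probes, the
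assumption $qv(P)=qv(Q)$ is needed only for $a=\qc c?q$.
\end{thm}
{\it Proof.} Applying $[f]$ to both sides of a bisimulation gives a
bisimulation, and preserves the form of answers. In the other cases the
two new configurations have the same context and the same probes, which
are loops. So it suffices to answer their actions, with bisimilar
targets.

The actions of $a.P$ and $a.Q$ correspond one to one, with equal weights
and contexts. They lead to $P$ and $Q$, possibly with the same value
substituted or the same two quantum variables transposed, and these
targets are bisimilar.

An action that $P+R$ inherits from $R$ is answered by itself. An action
inherited from $P$ is answered as $Q$ answers it. For the strong
relations and the equalities, that answer contains an action on every
branch, so it is available to $Q+R$.

The conditionals are stuck if $b$ is false, and are treated like sums if
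$b$ is true. In the weak case a branch of the answer may then stay at
$\cond bQ$. This is harmless by Theorem~\ref{thm:largest}, because
$\cond bQ\sim^+Q$. \hfill$\square$

\section{Conclusions and further work}

The congruence theorem of \cite{FDJY07} fails as printed, and the only
cause is that the release of a qubit can be observed. Once this is
accounted for, one short argument shows that strong bisimilarity, weak
bisimilarity and equality are preserved by parallel composition with an
arbitrary process. In particular, consider the relation $\sim'$ of
\cite[Section 6]{FDJY07}, defined by $P\|R\sim Q\|R$ for all $R$. It is
strictly finer than $\sim$, and it equals $\sim^+$.

Theorem~\ref{thm:converse} concerns all $R$ at once. If $P\bowtie Q$
holds but $P\bowtie^+Q$ does not, we have not determined which
individual processes $R$ with quantum input separate them. Restriction
is outside our results, as it does not preserve these relations
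\cite{FDJY07}. Finally, finiteness of processes is used both in
Lemma~\ref{lem:marginal} and to bound the reserve in
Lemma~\ref{lem:filter}. It would be interesting to know whether closure
under filters can also be derived in the presence of recursion.

\end{document}
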